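# Exact Conditional Tests for Weakly Identified GMM under Fixed-Smoothing Asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conditional likelihood ratio (CLR) and quasi-likelihood ratio (QLR) tests are robust to weak identification when the covariance of the moments is known or consistently estimated. Under fixed-smoothing asymptotics, the standard approximation for time series and for data with few clusters, that covariance remains random in the limit. We show that the usual conditioning argument then fails, because no informative statistic is conditionally independent of the studentized moments. We nevertheless construct an exactly similar conditional test from any test statistic, with the mean function and the covariance function both unrestricted. For a fixed smoothing parameter, the resulting CLR and QLR tests are consistent, and under strong identification they lose no power relative to the two-step GMM $F$ test. As the smoothing parameter grows, they converge to the known-covariance conditional tests. We also prove that the modified $K$ statistic is exactly $F$ distributed at every identification strength.

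## 1 Introduction

Conditional tests are the leading tools for inference in overidentified moment condition models that may be weakly identified. Moreira (2003) introduced the CLR test for linear instrumental variables (IV) regression, Kleibergen (2005) extended it to GMM, and Andrews and Mikusheva (2016) developed the conditional QLR test, which uses the entire sample moment function. Each test residualizes the Jacobian, or the moment function, on the moments at the null value. When the covariance is known, the residual is independent of those moments, and conditioning on it removes the identification strength from the null distribution.

However, with dependent data the covariance is often poorly estimated. Fixed-smoothing asymptotics retain this estimation error by holding fixed the number $\nu$ of basis functions or clusters (Kiefer and Vogelsang (2005), Müller (2007), Bester, Conley, and Hansen (2011), Lazarus et al. (2018)). Under strong identification, Sun (2014) and Hwang and Sun (2017) give the corresponding theory for two-step GMM, which leads to an $F$ test.

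Much less is known when weak identification and fixed smoothing occur together. Martínez-Iriarte, Sun, and Wang (2020) obtain an $F$ limit for the $S$ statistic of Stock and Wright (2000) at any identification strength. They also obtain one for a modified $K$ statistic when the parameter is unidentified or nearly weakly identified. With few clusters, Wang and Zhang (2024) validate a bootstrap Anderson–Rubin (AR) test under weak identification, but their results for the score and conditional tests require a strongly identified cluster. To our knowledge, no CLR or QLR test has been shown to be valid in this setting. Does such a test exist? Must it give up power when identification turns out to be strong? This paper answers both questions.

First, we identify the obstruction. The conditional variance of the residualized Jacobian is inflated by the factor $1+AR/\nu$, so it is not independent of the moments. No other informative statistic can take its place (Proposition 1). The dependence runs only through the AR statistic, however, and this implies that the modified $K$ statistic is exactly $F$ distributed under weak identification as well (Corollary 1).

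Second, we construct an exactly similar test from an arbitrary statistic (Theorem 1). When the AR statistic is below its critical value, a few regression residuals are used as noise to raise the inflation factor to a constant, which restores independence. This is impossible when the AR statistic is large, since noise cannot be removed. The main step is to observe that a sample with a small AR statistic can imitate every sample with a larger one. It therefore yields an unbiased estimate of the rejection probability spent on large AR statistics, and we subtract this estimate from the level.

Third, we study the resulting CLR and QLR tests. For fixed $\nu$, they are consistent and reduce to the Hwang–Sun $F$ test under strong identification (Theorem 2). As $\nu\to\infty$, they converge to the tests of Kleibergen and of Andrews and Mikusheva (Theorem 3). Their asymptotic size is controlled uniformly over identification strength, without any consistent covariance estimator (Theorem 4).

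The paper adds to the work on conditional tests with general covariance (Andrews (2016), Andrews and Guggenberger (2019), Moreira and Moreira (2019), Moreira and Sharifvaghefi (2026)), which assumes that the covariance is known or consistently estimable. Ayyar, Matsushita, and Otsu (2022) account for variance estimation in homoskedastic IV regression, with a feasible test that is valid as the residual degrees of freedom diverge. The residual process and its simulation are taken from Andrews and Mikusheva (2016), and Lemma 1 is standard multivariate regression theory (Anderson (2003)). Giving up some information to obtain an exact pivot goes back to Scheffé (1943) and Stein (1945). Using other Gaussian observations as noise of unknown covariance is related to the decompositions of Dharamshi et al. (2024).

Section 2 describes the model and the obstruction, and Section 3 constructs the test. Section 4 studies power, Section 5 treats asymptotic size, and Section 6 concludes. All proofs are in the Appendix.

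### 1.1 Notation

We write $|\cdot|$ for the Euclidean norm and use symmetric matrix square roots. Real matrices act on columns of elements of a Banach space in the usual way. Given a centered Gaussian element $u$, a column has *row covariance* $\Psi$ if, after centering, it is distributed as $\Psi^{1/2}$ times a column of independent copies of $u$. The level $\alpha\in(0,1/2)$ is fixed throughout.

## 2 The Setup

Let $g(W_i,\theta)$ be a $k\times1$ moment function, with $\theta\in\Theta\subset\mathbb R^p$ and $p\le k$. We test $H_0:E[g(W_i,\theta_0)]=0$. Define
$$
g_{j,n}(\theta)=\frac1{\sqrt n}\sum_{i=1}^n\phi_j\Big(\frac{i-1/2}{n}\Big)g(W_i,\theta),\qquad j=0,\dots,\nu,
$$
where $\phi_0=1$ and $\phi_j(r)=\sqrt2\cos(\pi jr)$ for $j\ge1$. The series estimator of the long-run covariance averages the outer products of $g_{1,n},\dots,g_{\nu,n}$.

For stationary data, a functional central limit theorem makes these transforms asymptotically independent and Gaussian, with a common covariance. Only $g_{0,n}$ has a nonzero mean. The same limit arises from $\nu+1$ large, asymptotically independent clusters with a common mean and covariance, after an orthogonal rotation. We work in this limit experiment until Section 5.

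Let $x_j=g_j(\theta_0)$, and let $y_j$ collect the other information used by the test. We consider two cases.

- **Case D.** $y_j$ is the derivative of $g_j$ at $\theta_0$, an element of $\mathbb B=\mathbb R^{k\times p}$.
- **Case P.** $y_j$ is the process $g_j(\cdot)$, an element of $\mathbb B=C(\Theta,\mathbb R^k)$, with $\Theta$ compact.

**Assumption 1.** *The pairs $(x_j,y_j)$, $j=0,\dots,\nu$, are independent and Gaussian with a common covariance, and have mean zero for $j\ge1$. Moreover, $\Sigma=\mathrm{Var}(x_j)>0$ and $\nu\ge k$.*

The null hypothesis is $E[x_0]=0$. Regressing $y_j$ on $x_j$ gives
$$
y_j=1\{j=0\}\mu+B'x_j+u_j, \tag{1}
$$
where $\mu\in\mathbb B$ and $B\in\mathbb B^k$. The $u_j$ are independent copies of a centered Gaussian element $u$, independent of $X=(x_0,\dots,x_\nu)'$. All of $\mu$, $B$, $\Sigma$ and the law of $u$ are unknown. The parameter $\mu$ determines the identification strength. Known-covariance tests condition on $h=y_0-B'x_0=\mu+u_0$.

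Define
$$
\widehat\Sigma=\frac1\nu\sum_{j=1}^\nu x_jx_j',\qquad A=\sum_{j=0}^\nu x_jx_j',\qquad z=A^{-1/2}x_0,\qquad s=\frac{\sqrt\nu\,z}{\sqrt{1-|z|^2}}.
$$
Then $|s|^2=x_0'\widehat\Sigma^{-1}x_0$ is the AR statistic.

Let $\widehat B$ be the least squares coefficient of $y_j$ on $x_j$ over $j=1,\dots,\nu$, and set
$$
\widehat\mu=y_0-\widehat B'x_0,\qquad \widehat C=A^{1/2}\widehat B.
$$
Thus $\widehat\mu$ is Kleibergen's Jacobian estimator in Case D, and the Andrews–Mikusheva residual process in Case P.

Finally, let $(e_1,\dots,e_{\nu-k})'=O'(y_1,\dots,y_\nu)'$ be the regression residuals in orthonormal coordinates. Here $O$ consists of the last $\nu-k$ columns obtained by applying Gram–Schmidt to the columns of $(x_1,\dots,x_\nu)'$, followed by the first $\nu-k$ coordinate vectors.

**Lemma 1.** *Suppose Assumption 1 holds.*

*(a) Under $H_0$, $s$ is independent of $A$. Its law $Q$ is that of $\sqrt\nu N/\chi$, where $N\sim N(0,I_k)$ and $\chi^2\sim\chi^2_{\nu-k+1}$ are independent.*

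*(b) Under any mean, and conditional on $X$, the column $(\widehat\mu;\widehat C)$ is Gaussian with mean $(\mu;A^{1/2}B)$ and row covariance*
$$
\begin{pmatrix}0&0\\0&I_k\end{pmatrix}+\frac1{1-|z|^2}\begin{pmatrix}1\\-z\end{pmatrix}\begin{pmatrix}1\\-z\end{pmatrix}'. \tag{2}
$$
*The $e_i$ are independent copies of $u$, independent of this column.*

In particular, $\widehat\mu$ has conditional variance $(1+|s|^2/\nu)\mathrm{Var}(u)$. This depends on the length of $s$ but not on its direction, which is enough for the score test.

For a $k\times p$ matrix $D$ of rank $p$, let $P_D$ be the projection onto the columns of $A^{-1/2}D$, and let $J(D)=\min_d(x_0+Dd)'\widehat\Sigma^{-1}(x_0+Dd)$. The Appendix shows that
$$
\mathcal K(D):=\frac{|s|^2-J(D)}{1+J(D)/\nu}=|P_Ds|^2. \tag{3}
$$
At $D=\widehat\mu$, the numerator is Kleibergen's $K$ statistic, and the denominator is the adjustment used by Martínez-Iriarte, Sun, and Wang (2020).

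**Corollary 1.** *In Case D, suppose Assumption 1 holds and $\widehat\mu$ has rank $p$ almost surely. Under $H_0$, for every $\mu$,*
$$
\frac{\nu-k+1}{\nu p}\,\mathcal K(\widehat\mu)\sim F_{p,\nu-k+1}.
$$

Likelihood ratio statistics also use the length of $\widehat\mu$, and for them the dependence matters. One might look for a better conditioning statistic. The next result shows that none exists.

**Proposition 1.** *Suppose Assumption 1 holds, $y_j$ is finite dimensional, and $\mathrm{Var}(u)>0$. Fix $\Sigma$ and $\mathrm{Var}(u)$. If a statistic $H$ is independent of $s$ given $A$ under $H_0$ for every $(\mu,B)$, then the null distribution of $H$ does not depend on $(\mu,B)$.*

## 3 Exactly Similar Conditional Tests

### 3.1 Equalizing the Noise

In Case D, set
$$
\ell=1,\quad \widehat L=\widehat\mu,\quad v=1,\quad \Psi_0=0,\quad \tau(w)=1+|w|^2/\nu.
$$
In Case P, set
$$
\ell=k+1,\quad \widehat L=(\widehat\mu;\widehat C),\quad v=(1,-z')',\quad \Psi_0=\mathrm{diag}(0,I_k),\quad \tau(w)=1+2|w|^2/\nu.
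$$
In both cases, $\widehat L$ has row covariance $\Psi_0+vv'/(1-|z|^2)$, and the largest eigenvalue of the second term is $\tau(s)$.

Assume $\nu\ge k+2\ell$. Divide the residuals into two columns $E_1$ and $E_2$ of length $\ell$, and a remainder $E_3$ of length $\nu_3=\nu-k-2\ell$.

Let $S=\{w:|w|^2\le a\}$ be the acceptance region of the AR test, so that $Q(S)=1-\alpha$. Let $\bar t$ be the value of $\tau$ on its boundary, and put $t_0=\max\{\tau(s),\bar t\}$. For $t\ge t_0$, define
$$
L_t=\widehat L+\Big(t_0I_\ell-\frac{vv'}{1-|z|^2}\Big)^{1/2}E_1+(t-t_0)^{1/2}E_2,\qquad H_t=(t,A,L_t,E_3). \tag{4}
$$
Conditional on $X$, the column $L_t$ has row covariance $\Psi_0+tI_\ell$, which no longer involves $s$. No covariance has to be estimated to achieve this, because the residuals already have the law of $u$.

### 3.2 The Test

Let $R(w,H)$ be any real Borel function, where $w\in\mathbb R^k$ is a possible value of $s$. For $T\in\{S,\mathbb R^k\}$, a function $r$ on $\mathbb R^k$, and $0\le\beta<Q(T)$, define the critical value
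$$
c(r,T,\beta)=\inf\{c:Q(w\in T:r(w)>c)\le\beta\}.
$$
Let $\Phi(w;r,T,\beta)$ be the test that rejects when $r(w)$ exceeds this value, with ties randomized so that $\int_T\Phi\,dQ=\beta$. Write
$$
\psi(w,H)=\Phi\big(w;R(\cdot,H),\mathbb R^k,\alpha\big)
$$
for the ordinary conditional test, which holds $H$ fixed and redraws $w$ from $Q$.

The proposed test $\varphi$ is defined as follows.

1. If $s\notin S$, set $\varphi=\psi(s,H_{\tau(s)})$.
2. If $s\in S$, compute
$$
\widehat\pi=\int_{w\notin S}\psi(w,H_{\tau(w)})\,Q(dw), \tag{5}
$$
and set $\varphi=\Phi\big(s;R(\cdot,H_{\bar t}),S,\alpha-\widehat\pi\big)$.

Step 2 is well defined because $0\le\widehat\pi\le Q(S^c)=\alpha$. All integrals are taken against the known law $Q$ and can be simulated.

**Theorem 1.** *Suppose Assumption 1 holds and $\nu\ge k+2\ell$. Under $H_0$,*
$$
E[\varphi\mid A]=\alpha\quad\text{almost surely},
$$
*for every $\mu$, $B$, $\Sigma$ and every law of $u$. The same holds if $\psi$ is replaced, in both steps, by any Borel function with values in $[0,1]$.*

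Theorem 1 places no restriction on the identification strength, the dimension of the nuisance parameter, or the form of the statistic. The covariance of $u$ may be singular or have infinite rank. There is no conflict with Proposition 1, since $\varphi$ is not conditionally similar given the $H_t$. Its null rejection probability on $\{s\notin S\}$ depends on the nuisance parameters, and (5) offsets that probability exactly in expectation.

**Remark 1 (The amount of noise).** In Case P, (2) gives $\widehat\mu-\widehat C'z$ the conditional variance $(1+4|s|^2/\nu)\mathrm{Var}(u)$. Any additive noise that produces the same row covariance at $z$ and $-z$ must therefore inflate the variance of the reconstructed process $\widehat\mu+\widehat C'z$ by at least this factor. Construction (4) with $t=\tau(s)$ attains the bound, which equals $2t-1$.

## 4 The CLR and QLR Tests

### 4.1 The Statistics

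For the CLR test, take Case D with $p=1$ and write $L_t=\widetilde D$. Let $\widehat\Omega=\nu_3^{-1}\sum_{e\in E_3}ee'$ and $\mathrm{rk}=\widetilde D'(t\widehat\Omega)^{-1}\widetilde D$. Define
$$
R(w,H_t)=\tfrac12\Big\{|w|^2-\mathrm{rk}+\sqrt{(|w|^2-\mathrm{rk})^2+4\,\mathrm{rk}\,|P_{\widetilde D}w|^2}\Big\}. \tag{6}
$$

For the QLR test, take Case P with any $p$ and write $L_t=(\widetilde\mu;\widetilde C)$. With $\zeta=w/\sqrt{\nu+|w|^2}$, reconstruct the moment process and its variance as
$$
\widetilde g(\theta)=\widetilde\mu(\theta)+\widetilde C(\theta)'\zeta,
$$
$$
\widetilde V(\theta)=\frac1\nu\Big\{\widetilde C(\theta)'(I_k-\zeta\zeta')\widetilde C(\theta)+(2t-1)\sum_{e\in E_3}e(\theta)e(\theta)'\Big\}.
$$
Define
$$
\widetilde J=\inf_{\theta\in\Theta}\widetilde g(\theta)'\widetilde V(\theta)^{-1}\widetilde g(\theta),\qquad R(w,H_t)=\frac{|w|^2-\widetilde J}{1+\widetilde J/\nu}. \tag{7}
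$$
For singular $V$, we interpret $g'V^{-1}g$ as $\sup_q(2q'g-q'Vq)$.

Since $y_j(\theta_0)=x_j$, we have $\widetilde\mu(\theta_0)=0$, $\widetilde C(\theta_0)=A^{1/2}$ and $e(\theta_0)=0$. The objective in (7) therefore equals $|w|^2$ at $\theta_0$. Both statistics satisfy $0\le R(w,H_t)\le|w|^2$.

**Assumption 2.** *$\nu_3\ge k$. For the CLR test, $\Omega=\mathrm{Var}(u)>0$. For the QLR test, $\mathrm{Var}(u(\theta))>0$ for every $\theta\ne\theta_0$.*

**Example: Linear IV.** Let $g(W_i,\theta)=Z_i(Y_i-D_i'\theta)$. The variance conditions in Assumption 2 hold whenever the joint long-run covariance of the moments and their Jacobian is nonsingular. No Kronecker structure is needed. For the CLR test, exact similarity requires $\nu\ge k+2$ in Theorem 1, and inverting $\widehat\Omega$ raises this to $\nu\ge2k+2$.

### 4.2 Power for a Fixed Smoothing Parameter

**Theorem 2.** *Suppose Assumptions 1 and 2 hold, with $\nu$ and the covariance fixed.*

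*(a) (Strong identification.) For the CLR test, let $E[x_0]$ be fixed and $E[y_0]=b+\lambda G$ with $G\ne0$. For the QLR test, let $E[g_0]=b+\lambda f$ with $b$ and $f$ continuous. Suppose that $f$ vanishes only at the interior point $\theta_0$, where it has a derivative $G$ of rank $p$. Holding the centered data fixed, as $\lambda\to\infty$,*
$$
\varphi\longrightarrow1\Big\{\frac{\nu-k+1}{\nu p}\,\mathcal K(G)>F_{p,\nu-k+1}^{1-\alpha}\Big\}\quad\text{almost surely}.
$$

*(b) (Consistency.) Let $|E[x_0]|\to\infty$. For the CLR test, suppose $|\mu|=O(|E[x_0]|)$. For the QLR test, suppose $E[g_0(\theta_1)]=0$ at a fixed $\theta_1\neq\theta_0$. Then $E[\varphi]\to1$.*

Part (a) covers the null and local alternatives. Its limit is the $F$ test of Hwang and Sun (2017), which a researcher would use if the Jacobian were known. All $\nu-k+1$ denominator degrees of freedom are retained, although $2\ell$ residuals were used as noise. Robustness to weak identification is therefore free under strong identification, even for fixed $\nu$.

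### 4.3 Power as the Smoothing Parameter Grows

Let $R_\infty$ be the known-covariance statistic. For the CLR test, it is (6) with $\mathrm{rk}=h'\Omega^{-1}h$ and with the projection onto $\Sigma^{-1/2}h$. For the QLR test,
$$
R_\infty(w)=|w|^2-\inf_\theta g^w(\theta)'\,\mathrm{Var}(g_0(\theta))^{-1}g^w(\theta),\qquad g^w=h+B'\Sigma^{1/2}w.
$$
Let $c_\infty$ be the $1-\alpha$ quantile of $R_\infty(N)$ given $h$, where $N\sim N(0,I_k)$ is independent of $h$.

**Theorem 3.** *Suppose Assumptions 1 and 2 hold, with the mean and covariance fixed. Suppose that, almost surely, the conditional law of $R_\infty(N)$ has no atom at $c_\infty$. Then, as $\nu\to\infty$,*
$$
\varphi\overset{p}{\longrightarrow}1\{R_\infty(\Sigma^{-1/2}x_0)>c_\infty\}.
$$

The limits are the tests of Kleibergen (2005) and Andrews and Mikusheva (2016). Their power is thus recovered at every identification strength. The condition on atoms always holds for the CLR statistic.

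## 5 Uniform Asymptotic Size

We now apply the CLR or QLR test to the transforms $(x_{j,n},y_{j,n})$ of the observed data, with $\nu$ fixed. Let $\mathcal P$ be a class of null distributions.

**Assumption 3.** *For every sequence $\mathbb P_n\in\mathcal P$, every subsequence has a further subsequence along which the following hold.*

1. *For some constants $m_n\in\mathbb B$, the array $(x_{j,n},\,y_{j,n}-1\{j=0\}m_n)_{j=0}^\nu$ converges weakly to a centered array satisfying Assumptions 1 and 2.*
2. *For the QLR test, $m_n(\theta_0)=0$. In the limit array, almost surely, $\sum_{e\in E_3}e(\theta)e(\theta)'>0$ for all $\theta\ne\theta_0$.*

The first part is a uniform central limit theorem. The sequence $m_n$ is arbitrary and may diverge at different rates in different directions.

The nonsingularity in the second part holds, for example, if $u$ has $C^1$ paths and $\nu_3\ge k+p$. Indeed, $(\theta,q)\mapsto(q'e(\theta))_{e\in E_3}$, with $\theta\neq\theta_0$ and $|q|=1$, is then a nondegenerate $C^1$ Gaussian field on a set of dimension less than $\nu_3$. Such a field misses zero almost surely by Bulinskaya's lemma (Azaïs and Wschebor (2009), Chapter 6).

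Following Andrews and Mikusheva (2016), we allow an arbitrarily small offset to handle possible atoms. Let $\varphi_n^\epsilon$ compute the critical value as in Section 3.2, and reject when the statistic exceeds it by more than $\epsilon$.

**Theorem 4.** *Under Assumption 3, for every $\epsilon>0$,*
$$
\limsup_{n\to\infty}\ \sup_{\mathbb P\in\mathcal P}E_{\mathbb P}[\varphi_n^\epsilon]\le\alpha.
$$

## 6 Conclusion

Conditional inference in weakly identified GMM does not require a consistent covariance estimator. Although no informative conditioning statistic exists under fixed smoothing, exactly similar CLR and QLR tests do exist. They match the two-step $F$ test under strong identification, and they approach the known-covariance tests as the smoothing parameter grows.

Several questions remain open. First, we make no optimality claim for fixed $\nu$ under weak identification, and we report no simulations. Remark 1 suggests that the QLR test may lose appreciable power when $\nu$ is not large relative to $k$. Second, like a sample-splitting procedure, the test depends on how the residuals are divided. Finally, we have not treated general kernel estimators, heterogeneous clusters, or subvector hypotheses with weakly identified nuisance parameters.

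## Appendix: Proofs

**Proof of Lemma 1.** Under $H_0$, the law of $X$ is invariant under left multiplication by orthogonal matrices. Hence $XA^{-1/2}$ is uniformly distributed on the Stiefel manifold and independent of $A$. Its first row $z'$ is distributed as the first $k$ coordinates of a uniform point on the unit sphere of $\mathbb R^{\nu+1}$. Representing this point as a normalized Gaussian vector gives (a).

For (b), condition on $X$ in (1). Since $\nu\widehat\Sigma=A^{1/2}(I-zz')A^{1/2}$, the column $\widehat C$ has mean $A^{1/2}B$ and row covariance
$$
(I-zz')^{-1}=I+zz'/(1-|z|^2).
$$
Moreover,
$$
\widehat\mu=\mu+u_0-(\widehat C-A^{1/2}B)'z, \tag{8}
$$
and $u_0$ is independent of $\widehat C$. This gives (2). The residuals are orthonormal combinations of $u_1,\dots,u_\nu$, orthogonal to the combinations that form $\widehat C$. ∎

**Proof of (3) and Corollary 1.** Let $\Gamma=A^{-1/2}D$, and let $\Gamma_\perp$ be an orthonormal basis of its orthogonal complement. For $|\zeta|<1$, the generalized least squares identity gives
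$$
\min_d(\zeta+\Gamma d)'(I-\zeta\zeta')^{-1}(\zeta+\Gamma d)
=\zeta'\Gamma_\perp\{\Gamma_\perp'(I-\zeta\zeta')\Gamma_\perp\}^{-1}\Gamma_\perp'\zeta
=\frac{|\Gamma_\perp'\zeta|^2}{1-|\Gamma_\perp'\zeta|^2}. \tag{9}
$$
Taking $\zeta=z$ gives $1+J(D)/\nu=(1-|\Gamma_\perp'z|^2)^{-1}$. Also, $1+|s|^2/\nu=(1-|z|^2)^{-1}$. The ratio of the latter to the former is $1+|P_Ds|^2/\nu$, which is (3).

By Lemma 1(b), the law of $\widehat\mu$ given $X$ depends only on $|s|$. By Lemma 1(a), the direction of $s$ is therefore uniform given $(A,|s|,\widehat\mu)$. Thus $|P_{\widehat\mu}s|^2$ has the same law as $|Ps|^2$ for a fixed projection $P$ of rank $p$. This is the law of $\nu\chi^2_p/\chi^2_{\nu-k+1}$, with independent numerator and denominator. ∎

**Proof of Proposition 1.** Treat $y_j$ as a vector, and write $\gamma=(\mu,B)$ and $\Omega=\mathrm{Var}(u)$. Let $\eta$ be a measurable function with $|\eta|\le1$, and put $F_\gamma(A,z)=E_\gamma[\eta(H)\mid A,z]$. We define this by integrating the Gaussian law in (1) against a fixed version of the null law of $X$ given $(A,z)$.

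With $\iota=(1,0,\dots,0)'$, Pinsker's inequality gives
$$
|F_{\gamma+(\delta,\Delta)}(A,z)-F_\gamma(A,z)|\le\|(\iota\delta'+X\Delta)\Omega^{-1/2}\|_F. \tag{10}
$$
The right side depends on $X$ only through $(A,z)$. In particular, $F_\gamma$ is continuous in $\gamma$, uniformly in $z$.

Apply the hypothesis to a countable dense set of $\gamma$. For almost every $A$, there is then a set of $z$ of full measure on which $F_\gamma(A,z)=F_\gamma(A)$ simultaneously for all $\gamma$.

Now take $\Delta=-A^{-1/2}z\delta'$. Because $XA^{-1/2}z$ is the projection of $\iota$ onto the columns of $X$, the bound in (10) equals $(1-|z|^2)^{1/2}|\Omega^{-1/2}\delta|$. Let $z$ tend to a unit vector $q$ within the set of full measure. It follows that $F_\gamma(A)$ is invariant under translation by $(\delta,-A^{-1/2}q\delta')$.

As $\delta$ and $q$ vary, these translations span the parameter space. Hence $F_\gamma(A)$ is constant in $\gamma$. The law of $A$ does not involve $\gamma$, so the result follows. ∎

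**Proof of Theorem 1.** By Lemma 1(b) and (4), conditional on $X$, the column $L_t$ is Gaussian with row covariance $\Psi_0+tI_\ell$. Its mean depends on $X$ only through $A$, and it is independent of $E_3$. Hence, whenever $t\ge t_0$, the conditional law of $H_t$ is a law $\Lambda_{A,t}$ that does not otherwise depend on $X$.

Define
$$
\pi(A)=\int_{w\notin S}\int\psi(w,H)\,\Lambda_{A,\tau(w)}(dH)\,Q(dw).
$$
By Lemma 1(a),
$$
E[\varphi\,1\{s\notin S\}\mid A]=\pi(A). \tag{11}
$$

On $\{s\in S\}$ we have $t_0=\bar t$. The whole family $(H_t)_{t\ge\bar t}$ is then a function of $A$ and $\mathcal H=(L_{\bar t},E_2,E_3)$. On this event, the law of $\mathcal H$ given $X$ is a law $M_A$ that depends only on $A$.

Under $M_A$, each $H_{\tau(w)}$ with $w\notin S$ has law $\Lambda_{A,\tau(w)}$. Fubini's theorem applied to (5) therefore gives $\int\widehat\pi\,dM_A=\pi(A)$. Using Lemma 1(a) again and integrating first over $w$,
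$$
E[\varphi\,1\{s\in S\}\mid A]
=\int\!\!\int_S\Phi\big(w;R(\cdot,H_{\bar t}),S,\alpha-\widehat\pi\big)\,Q(dw)\,M_A(d\mathcal H)
=\alpha-\pi(A). \tag{12}
$$
Adding (11) and (12) proves the claim. The argument used only $0\le\psi\le1$. ∎

The remaining proofs use two deterministic lemmas.

**Lemma A.1.** *Let $Q_n\to Q_\infty$ in total variation, where $Q_\infty$ has a positive density on $\mathbb R^k$. Let $r_n\to r$ locally uniformly, with $r$ continuous. Suppose one of the following holds.*

*(i) $T_n=T=\mathbb R^k$ and $\beta_n=\beta\in(0,1)$.*

*(ii) $T_n$ and $T$ are centered closed balls, the radii of $T_n$ converge to that of $T$, and $\beta_n\to\beta\in[0,Q_\infty(T))$.*

*Then $c_n=c(r_n,T_n,\beta_n)$, computed under $Q_n$, converges to $c=c(r,T,\beta)$, computed under $Q_\infty$.*

*Proof.* If $x<x'<c$, then
$$
\liminf Q_n(T_n\cap\{r_n>x\})\ge Q_\infty(T\cap\{r>x'\})>\beta,
$$
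so eventually $c_n\ge x$.

If $c<x'<x$, then
$$
\limsup Q_n(T_n\cap\{r_n>x\})\le Q_\infty(T\cap\{r>x'\}).
$$
Because $\beta<Q_\infty(T)$, the function $r$ is at most $c$ somewhere on $T$. Suppose it also exceeds $c$ somewhere on $T$. By connectedness, it takes values in $(c,x')$ on a set of positive measure, so the last probability is less than $\beta$.

Otherwise $r\le c$ on all of $T$. In case (i), the probability is then $0<\beta$. In case (ii), eventually $r_n<x$ on $T_n$. In every case, eventually $c_n\le x$. ∎

**Lemma A.2.** *Consider a sequence of realizations of the test in Section 3.2. Suppose that $Q_n\to Q_\infty$ as in Lemma A.1, and let $S_\infty$ be the centered ball of $Q_\infty$-mass $1-\alpha$. Suppose that $s_n\to s_\infty\notin\partial S_\infty$ and that, for a continuous function $r$ and every $M$,*
$$
\sup_{|w|,|w'|\le M}\big|R(w,H_{\max\{t_0,\tau(w')\}})-r(w)\big|\to0. \tag{13}
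$$
*Let $c=c(r,\mathbb R^k,\alpha)$ under $Q_\infty$. If $Q_\infty(r=c)=0$ and $r(s_\infty)\ne c$, then $\varphi_n\to1\{r(s_\infty)>c\}$.*

*Proof.* If $s_\infty\notin S_\infty$, apply Lemma A.1(i). Otherwise, Step 2 applies eventually. Lemma A.1(i) and dominated convergence in (5) give
$$
\alpha-\widehat\pi_n\to\beta=Q_\infty(S_\infty\cap\{r>c\}).
$$
By Lemma A.1(ii), the critical value in Step 2 converges to $\bar c=c(r,S_\infty,\beta)\le c$. It remains to show that $\bar c=c$.

We claim that $\max_{S_\infty}r\ge c$. If not, then $\beta=0$. Since $\{r>c\}$ and $S_\infty^c$ both have mass $\alpha$, it follows that $r>c$ almost everywhere outside $S_\infty$. Continuity then gives $r\ge c$ on $\partial S_\infty$, a contradiction.

Also, $r<c$ somewhere on $S_\infty$, because $\beta\le\alpha<1-\alpha$ and there is no atom at $c$. Hence, for each $x<c$, the set $S_\infty\cap\{x<r<c\}$ has positive measure. Thus $Q_\infty(S_\infty\cap\{r>x\})>\beta$, and $\bar c=c$. ∎

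**Proof of Theorem 2.** (a) We apply Lemma A.2 with $Q_n=Q$ and $r(w)=|P_Gw|^2$. The parameter $\lambda$ enters $H_t$ only by shifting the first row of $L_t$. Restrict $(w,t)$ to a compact set.

For the CLR test, $\widetilde D=\lambda G+O(1)$. Hence $\mathrm{rk}\to\infty$ and $P_{\widetilde D}\to P_G$ uniformly. The quadratic equation solved by (6) gives
$$
0\le R-|P_{\widetilde D}w|^2=\frac{R(|w|^2-R)}{\mathrm{rk}}\le\frac{|w|^4}{\mathrm{rk}}, \tag{14}
$$
which proves (13).

For the QLR test, write $\widetilde g=\lambda f+\rho$. The functions $\rho$ and $\widetilde V$ do not involve $\lambda$, and they are jointly continuous in $(\theta,w,t)$, hence bounded. By compactness and the conditions on $f$, we have $|f(\theta)|\ge\kappa|\theta-\theta_0|$ for some $\kappa>0$.

Since $\widetilde J\le|w|^2$, the infimum in (7) can be restricted to $\theta=\theta_0+d/\lambda$, with $d$ in any sufficiently large fixed ball. On such a ball the objective converges uniformly to
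$$
\nu\,(\zeta+A^{-1/2}Gd)'(I-\zeta\zeta')^{-1}(\zeta+A^{-1/2}Gd).
$$
The minimizer of this quadratic is uniformly bounded. By (9) and the calculation that follows it, $R\to|P_Gw|^2$ uniformly, which is (13).

Under $Q$, the variable $(\nu-k+1)r/(\nu p)$ has the $F_{p,\nu-k+1}$ law. Under any mean, the law of $X$ is equivalent to its null law. Hence, almost surely, $s\notin\partial S$ and $r(s)\ne c$. Lemma A.2 and (3) give the result.

(b) Here $|s|^2$ is of exact order $|E[x_0]|^2$ in probability. With probability tending to one, Step 1 applies with $t=\tau(s)$. Its critical value is at most $a$, because $R(w,H)\le|w|^2$. It suffices to show that $R(s,H_t)\overset{p}{\to}\infty$.

For the CLR test, $\widetilde D=\widehat\mu$ has conditional law $N(\mu,t\Omega)$. Thus $\widetilde D/\sqrt t=O_p(1)$ and $\mathrm{rk}=O_p(1)$. The claim follows from $R\ge|s|^2-\mathrm{rk}$.

For the QLR test, at $w=s$ the vector $\widetilde g(\theta_1)$ equals $g_0(\theta_1)$ plus centered Gaussian noise. Given $X$, the variance of that noise is $\mathrm{Var}(u(\theta_1))$ multiplied by
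$$
t(1+|z|^2)-(1-|z|^2)=2t-2.
$$
Hence $\widetilde g(\theta_1)=O_p(\sqrt t)$. Moreover,
$$
\widetilde V(\theta_1)\ge\frac{2t-1}{\nu}\sum_{e\in E_3}e(\theta_1)e(\theta_1)',
$$
and this sum has a fixed nonsingular Wishart law. Therefore $\widetilde J=O_p(1)$, and the claim follows from (7). ∎

**Proof of Theorem 3.** Realize all the experiments from one infinite sequence $(x_j,y_j)$. Then $A/\nu\to\Sigma$, $s\to\Sigma^{-1/2}x_0$ and $|z|=O_p(\nu^{-1/2})$. By Scheffé's lemma, $Q\to N(0,I_k)$ in total variation.

Uniformly over the arguments in (13), we have $t-1=O_p(\nu^{-1})$ and $|\zeta|=O(\nu^{-1/2})$. By Lemma 1(b), the columns $\widehat C-A^{1/2}B$, $E_1$ and $E_2$ are $O_p(1)$ in norm. Equation (8) gives $\widehat\mu-h=o_p(1)$.

The first row of the matrix square root in (4) has squared norm $t_0-(1-|z|^2)^{-1}=O_p(\nu^{-1})$. Also, $t-t_0=O_p(\nu^{-1})$. The first row of $L_t$ is therefore $h+o_p(1)$. In Case P, we also have $\widetilde C-A^{1/2}B=O_p(1)$.

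For the CLR test, $\widehat\Omega\overset{p}{\to}\Omega$, and (13) holds in probability with $r=R_\infty$.

For the QLR test, $\widetilde g-g^w=o_p(1)$ uniformly in $\theta$. Gaussian elements have finite second moments, so the law of large numbers in separable Banach spaces gives, uniformly in $\theta$,
$$
\widetilde V(\theta)\overset{p}{\longrightarrow}B(\theta)'\Sigma B(\theta)+\mathrm{Var}(u(\theta))=\mathrm{Var}(g_0(\theta)).
$$
The limit is continuous and positive definite on the compact set $\Theta$. Thus (13) again holds in probability, and $R_\infty$ is continuous.

Every subsequence has a further subsequence along which these limits hold almost surely for every integer $M$. The vector $x_0$ is independent of $h$ and has a density. Hence $R_\infty(\Sigma^{-1/2}x_0)\ne c_\infty$ and $\Sigma^{-1/2}x_0\notin\partial S_\infty$ almost surely. Lemma A.2 completes the proof. ∎

**Proof of Theorem 4.** It suffices to consider a subsequence as in Assumption 3. By the Skorokhod representation theorem, we may take the convergence to be almost sure.

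Form comparison data by adding $m_n$ to $y_0$ in the limit array, and mark the quantities computed from them with a star. These data satisfy Assumption 1 and $H_0$ exactly. Let $\varphi_n^*$ be the test of Section 3.2 applied to them, with $\psi$ replaced by
$$
\psi^*(w,H)=1\{R(w,H)>c(R(\cdot,H),\mathbb R^k,\alpha)+\epsilon/2\}.
$$
By Theorem 1, $E[\varphi_n^*]=\alpha$ for every $n$.

Fix a realization outside a null set. Then $s_n\to s^*\notin\partial S$. The construction of $H_t$ is linear in the $y_j$, with coefficients continuous at the limiting $X$, and $m_n$ enters only by shifting the first row of $L_t$.

Let $H_n$ and $H_n^*$ be any corresponding pair of statistics used by the two tests. Then $H_n-H_n^*\to0$, and all their components converge except possibly the first row of $L_t$. Put $r_n=R(\cdot,H_n)$ and $r_n^*=R(\cdot,H_n^*)$. We claim that
$$
r_n-r_n^*\to0\ \text{locally uniformly, and } \{r_n^*\}\text{ is locally equicontinuous.} \tag{15}
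$$

For the CLR test, $\widehat\Omega$ has a nonsingular limit. When $\widetilde D$ is small, use $|w|^2-\mathrm{rk}\le R\le|w|^2$. When $\widetilde D$ is large, use (14) and the uniform continuity of $P_{\widetilde D}$ away from zero. On the compact region in between, (6) is continuous. This proves (15).

For the QLR test, $\widetilde V$ does not involve $m_n$. Its limit is positive definite at $\theta_0$ by construction, and elsewhere by Assumption 3. It is therefore uniformly positive definite for $\theta\in\Theta$ and bounded $w$. A uniform change of size $\delta$ in $\widetilde g$ changes $\widetilde J^{1/2}$ by $O(\delta)$. Such a change in $\widetilde V$ multiplies $\widetilde J$ by $1+O(\delta)$. Since $\widetilde J\le|w|^2$, (15) follows.

By (15), the bound $0\le r_n^*\le|w|^2$ and the Arzelà–Ascoli theorem, every subsequence has a further subsequence on which $r_n$ and $r_n^*$ have a common continuous limit. Lemma A.1 then yields two conclusions:
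$$
c(r_n,\mathbb R^k,\alpha)-c(r_n^*,\mathbb R^k,\alpha)\to0, \tag{16}
$$
and, for $\beta_n,\beta_n^*\in[0,\alpha]$,
$$
\beta_n\le\beta_n^*+o(1)\quad\Longrightarrow\quad c(r_n,S,\beta_n)\ge c(r_n^*,S,\beta_n^*)-o(1). \tag{17}
$$

If $s^*\notin S$, then (15) and (16) imply that eventually $\varphi_n^\epsilon\le\varphi_n^*$.

If $s^*\in S$, they imply that, for each $w\notin S$, eventually
$$
\psi(w,H_{n,\tau(w)})\ge\psi^*(w,H^*_{n,\tau(w)}).
$$
Dominated convergence gives $\alpha-\widehat\pi_n\le\alpha-\widehat\pi_n^*+o(1)$. By (15) and (17), again eventually $\varphi_n^\epsilon\le\varphi_n^*$.

Thus $(\varphi_n^\epsilon-\varphi_n^*)^+\to0$ almost surely, and $\limsup E[\varphi_n^\epsilon]\le\alpha$. ∎
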